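\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\avg}{avg}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\size}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert_v}

\begin{document}

\title[The mass formula as a lower bound]
{Bhargava's mass formula as a lower bound for cubic and quartic fields
with restricted ramification}
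\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R16, 11R45; Secondary 11R34}

\begin{abstract}
The mass heuristic of Bhargava and Roberts estimates the number of
$\cS_n$-fields unramified outside a finite set $S$ by a product of local
masses. For $n=3$ and $n=4$, over any number field, we prove that this estimate
is asymptotically a lower bound, with its exact constant, uniformly over all
large $S$ containing the places above $6$. No averaging over $S$ and no
hypothesis on its primes is needed. For cubic fields over $\QQ$ we deduce that
the heuristic is not an asymptotic formula along any such sequence of sets: the
ratio has lower limit at least $13/10$. The lower bound extends to fields whose
discriminant divides an ideal with many repeated prime factors. In that
generality its constant is best possible, and over $\QQ$ it is close to an
equality for most ideals.
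\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results on fields unramified outside a set of primes}

Let $k$ be a number field. By an \emph{$\cS_n$-field} we mean an extension
$K/k$ of degree $n$ whose Galois closure has group $\cS_n$; these are always
counted up to $k$-isomorphism. Each place $v$ of $k$ has a \emph{local mass}
\[
  m_{n,v}=\sum_{K_v}\frac1{\size{\Aut K_v}},
\]
the sum being over the \'etale $k_v$-algebras of degree $n$. If $S$ is a finite
set of places containing the infinite ones, the \emph{mass heuristic}
estimates the number of $\cS_n$-fields unramified outside $S$ by
\begin{equation}\label{eq:heuristic}
  \frac12\prod_{v\in S}m_{n,v}.
\end{equation}
When $k=\QQ$ and $S$ contains $r$ finite primes, among them $2$ and $3$, this
is $\frac53\cdot3^r$ for $n=3$ and $\frac{33}{10}\cdot5^r$ for $n=4$. Call an
$\cS_n$-field \emph{pure} if its discriminant is $-3$ times a square in $k$,
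and \emph{impure} otherwise. Throughout, we put
\[
  \theta=(15/16)^{1/8}<1 .
\]

\begin{thm}\label{thm:Q}
There is an absolute constant $C$ such that the following holds for every set
of $r$ primes containing $2$ and $3$. Among the extensions of $\QQ$ ramified
at no other finite prime, there are at least
\begin{enumerate}
\item[(a)] $(1-C\theta^r)\,\frac53\cdot3^r$ impure $\cS_3$-fields,
\item[(b)] $(1-C\theta^r)\,\frac{33}{10}\cdot5^r$ impure $\cS_4$-fields, and
\item[(c)] $(\frac{13}{10}-C\theta^r)\,\frac53\cdot3^r$ $\cS_3$-fields in all.
\end{enumerate}
\end{thm}

The heuristic is due to Bhargava \cite{BMass}. Roberts \cite{Roberts} applied
it to a prescribed set of ramified primes in the form \eqref{eq:heuristic};
see also Malle and Roberts \cite{MR}. For fields ordered by discriminant, the
predictions in degrees $3$, $4$, and $5$ are theorems of Davenport and
Heilbronn \cite{DH} and of Bhargava \cite{B4,B5}. Those theorems do not tell
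us whether \eqref{eq:heuristic} is accurate as $S$ grows. If $S$ consists of
the primes up to $x$, for example, it concerns $e^{o(x)}$ fields whose
discriminants are typically exponential in $x$.

Class field theory describes the fields with one fixed resolvent, and this has
been worked out by Cohen and Morra \cite{CM} and by Cohen and Thorne
\cite{CT}. It gives upper bounds, as in Kl\"uners \cite{Kl}. But a fixed cubic
resolvent accounts for only $O(4^r)$ quartic fields, and we know of no earlier
lower bound of the predicted order $5^r$. In degree $3$, the fields
$\QQ(\sqrt[3]{m})$ give the order $3^r$ at once, with $3/10$ of the predicted
constant. Part (a) shows that they come on top of the entire predicted mass.
The closest earlier result of this kind is that of Shankar and Thorne
\cite{ST}, who order cubic fields by the product of the ramified primes, and
thus average over $S$. There too the pure fields contribute to the main term.
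Setting such fields aside is in line with the conjectures of Loughran and
Santens \cite{LS}.

\subsection{Results on fields of discriminant dividing an ideal}

We can also bound the exponent of the discriminant at each tame prime.

\begin{defn}
A nonzero ideal $\dd$ of $\mathcal O_k$ is \emph{admissible} if, at each prime
$v\mid6$, it is divisible by the discriminant of every \'etale $k_v$-algebra
of degree at most $4$. For such a $\dd$, let
\begin{itemize}
\item $N_n(\dd)$ be the number of impure $\cS_n$-fields $K$ with
  $\disc(K/k)\mid\dd$;
\item $m_{n,v}(\dd)$ be the part of $m_{n,v}$ coming from algebras whose
  discriminant divides $\dd$ (all of it, if $v$ is infinite), and
  $\cM_n(\dd)=\frac12\prod_v m_{n,v}(\dd)$;
\item $s(\dd)$ be the number of primes $v\nmid6$ with $v(\dd)\geq2$.
\end{itemize}
\end{defn}

Over $\QQ$, the admissible ideals are generated by the multiples of
$2^{11}3^5$.

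\begin{thm}[\textbf{the mass is a lower bound}]\label{thm:main}
For every number field $k$ there is a constant $C_k$ such that, for
$n\in\{3,4\}$ and every admissible ideal $\dd$,
\[
  N_n(\dd)\geq\bigl(1-C_k\theta^{s(\dd)}\bigr)\cM_n(\dd).
\]
\end{thm}

The constant $1$ cannot be raised, and the inequality is usually close to an
equality. To state this, write $\nu(a)$ for the number of primes dividing $a$.

\begin{thm}\label{thm:sharp}
Let $k=\QQ$ and $n\in\{3,4\}$. Fix an admissible integer $B$, and put
$s=s(B)$. For $\sigma>1$, let $\mathbb P_\sigma$ be the probability measure on
squarefree positive integers $a$ coprime to $B$ that is proportional to
$2^{\nu(a)}a^{-\sigma}$. Then
\[
  \limsup_{\sigma\to1^+}\;
  \mathbb P_\sigma\left(\left\lvert\frac{N_n(aB)}{\cM_n(aB)}-1\right\rvert
  >\theta^{s/2}\right)\leq C_\QQ\,\theta^{s/2}.
\]
\end{thm}

\begin{rem}
We do not prove a matching upper bound in Theorem \ref{thm:Q}(a) or (b) for
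the set of all primes up to $x$; that question remains open. For general sets
of primes such an upper bound is false (Proposition \ref{prop:excess}). Our
argument uses the solvability of $\cS_n$ and gives nothing for $n\geq5$.
\end{rem}

\subsection{Methods}

We build a quartic field in three stages: a quadratic character, a class with
coefficients in a module of order $3$, and a class with coefficients in a
module of order $4$. Global duality expresses the number of choices at each
stage as a product of local factors times the order of a dual Selmer group.
This is an instance of Poisson summation on Galois cohomology; see Alberts and
O'Dorney \cite{AO} for that point of view, and O'Dorney \cite{OD} for the
module of order $4$. We bound the dual group below by $1$, so that no
information about class groups is needed.

What remains is to average the local factors over the earlier stages. The
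primes of $S$ are arbitrary, so no equidistribution is available. However,
each local factor is a nonnegative combination of characteristic functions of
subgroups, after a translation by one global character. Its Fourier transform
is therefore nonnegative, and a failure of equidistribution can only increase
the sum. This use of positivity is familiar from Delsarte's method in coding
theory \cite{Del}.

Positivity alone is not enough, because the degenerate terms can be as large as
the whole predicted mass. These are the pure cubic fields and the quartic
algebras with reducible resolvent. Lemma \ref{lem:positivity} removes them at
the cost of a square-root error. In the quartic case, this error may exceed
the main term for an individual quadratic resolvent $k(\sqrt d)$. We absorb it
by pairing $k(\sqrt d)$ with $k(\sqrt{-3d})$, as in Scholz's reflection
theorem.

\subsection{Side results}

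Averaging Theorem \ref{thm:main} compares Dirichlet series with Bhargava's
Euler products. Put
\[
  P_3(t)=1+t+t^2,\quad P_4(t)=1+t+2t^2+t^3,\quad c_3=15,\quad c_4=165/2.
\]

\begin{cor}\label{cor:weighted}
There are absolute constants $C,c>0$ with the following property. Let $T$ be a
finite set of primes greater than $3$, let $0\leq t_p\leq1$ for $p\in T$, and
let $n\in\{3,4\}$. Then
\[
  \sum_K\prod_{p\in T}t_p^{v_p(\disc K)}
  \geq\Bigl(1-C\exp\Bigl(-c\sum_{p\in T}t_p^2\Bigr)\Bigr)\,
  c_n\prod_{p\in T}P_n(t_p),
\]
where $K$ runs over the impure $\cS_n$-fields over $\QQ$ unramified outside
$T\cup\{2,3,\infty\}$.
\end{cor}

For instance, the error tends to $0$ if $T$ consists of the primes in $(3,x]$,
if $t_p=p^{-\sigma}$ with $0\leq\sigma\leq1/2$, and if $x\to\infty$. In the
other direction we have the following.

\begin{prop}\label{prop:excess}
For arbitrarily large $r$, there are sets of $r$ primes containing $2$ and $3$
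for which the numbers of fields in Theorem \ref{thm:Q}\textup{(a)} and
\textup{(b)} are $\gg4^r$ and $\gg6^r$, respectively.
\end{prop}

\subsection{Structure of this work}

Section \ref{sec:local} collects the duality statements and computes the local
masses. Section \ref{sec:positivity} proves the positivity lemma and applies
it to quadratic characters. Section \ref{sec:count} proves Theorems
\ref{thm:main} and \ref{thm:Q}. Section \ref{sec:further} proves the remaining
results.

\subsection{Notation}

We write $\Gamma$ for the absolute Galois group of $k$, and $\Gamma_v$ for a
decomposition group at $v$. A subscript $v$ on a character or cohomology class
denotes restriction to $\Gamma_v$. The absolute values $\norm{\cdot}$ are
normalized to satisfy the product formula. The set of places dividing
$6\infty$ is $S_0$, and $\omega:\Gamma\to\{\pm1\}$ is the mod $3$ cyclotomic
character, which may be trivial.

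For a finite Galois module $M$, we let $M'=\Hom(M,\bar k^\times)$ be its Tate
dual. If $T\supseteq S_0$ is a finite set of places, then $H^1_T(M)$ is the
group of classes in $H^1(k,M)$ that vanish on the inertia group at every
$v\notin T$. We do not require $M$ itself to be unramified outside $T$.

The symbol $\One$ denotes the characteristic function of a set or a condition,
and $\avg f$ is the mean of a function on a finite group. Implied constants
depend only on $k$.

\section{Duality and local masses}\label{sec:local}

\subsection{Duality}

For a finite module $M$ of order $m$ and any place $v$, finite or infinite,
local duality and the Euler characteristic formula give
\begin{equation}\label{eq:euler}
  \frac{\size{H^1(k_v,M)}}{\size{H^0(k_v,M)}}
  =\frac{\size{H^0(k_v,M')}}{\norm m}
\end{equation}
(see \cite[Chapter I, 2.3, 2.8, and 2.13]{Milne}).

\begin{lem}\label{lem:GW}
If $\size M$ divides a power of $6$ and $T\supseteq S_0$ is finite, then
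\[
  \size{H^1_T(M)}\geq\frac{\size{H^0(k,M)}}{\size{H^0(k,M')}}
  \prod_{v\in T}\size{H^0(k_v,M')}.
\]
\end{lem}

\begin{proof}
Let $L_v\subseteq H^1(k_v,M)$ be subgroups, almost all equal to the unramified
subgroup. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} states that
the associated Selmer group and its dual satisfy
\[
  \frac{\size{H^1_{L}(k,M)}}{\size{H^1_{L^\perp}(k,M')}}
  =\frac{\size{H^0(k,M)}}{\size{H^0(k,M')}}
  \prod_v\frac{\size{L_v}}{\size{H^0(k_v,M)}}.
\]
For $v\notin T$ take $L_v$ to be the kernel of restriction to inertia, which
has order $\size{H^0(k_v,M)}$. For $v\in T$ take the whole group. Now use
\eqref{eq:euler}, the product formula, and the fact that the denominator on
the left is at least $1$.
\end{proof}

\subsection{Cubic and quartic fields as cohomology classes}\label{sec:param}

Write $\cS_3=\FF_3\rtimes\{\pm1\}$ and $\cS_4=V\rtimes\cS_3$, where
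$V\cong\FF_2^2$. We recall the standard dictionary.

Let $\chi:\Gamma\to\{\pm1\}$ be a character. A class
$\xi\in H^1(k,\FF_3(\chi))$ determines, up to conjugacy, a lift
$\rho_\xi:\Gamma\to\cS_3$ of $\chi$. The restriction of $\xi$ to a closed
subgroup vanishes exactly when the image of that subgroup has order at most
$2$. In particular, if $\chi\neq1$, the pairs $\pm\xi\neq0$ correspond
bijectively to the $\cS_3$-fields with discriminant character $\chi$. Such a
field is impure when $\chi\neq\omega$. The Tate dual of $\FF_3(\chi)$ is
$\FF_3(\chi\omega)$.

Let $V_\xi$ be $V$ with the action of $\Gamma$ through $\rho_\xi$. The nonzero
alternating form on $V$ identifies $V_\xi$ with its Tate dual. A class
$\eta\in H^1(k,V_\xi)$ determines a lift of $\rho_\xi$ to $\cS_4$, up to
conjugation by $V$. Suppose that $\rho_\xi$ is surjective. Since $V_\xi$ is
irreducible and all complements to $V$ in $\cS_4$ are conjugate, every
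$\eta\neq0$ gives a surjective lift. Since $\cS_3$ has trivial center,
distinct classes $\eta$ give nonisomorphic $\cS_4$-fields.

Put $A_v=\Hom(\Gamma_v,\{\pm1\})$. For $\chi_v\in A_v$, we abbreviate
\[
  a_v=\One_{\chi_v=1},\qquad b_v=\One_{\chi_v=\omega_v}.
\]
Then \eqref{eq:euler} gives
\begin{equation}\label{eq:sizes}
  \size{A_v}=4/\norm2,\qquad
  \size{H^1(k_v,\FF_3(\chi))}=3^{a_v+b_v}/\norm3 .
\end{equation}
The identity, a transposition, and a $3$-cycle fix respectively $4$, $2$, and
$1$ elements of $V$. Hence
\begin{equation}\label{eq:fixed}
  \size{H^0(k_v,V_\xi)}=1+3^{a_v}\One_{\xi_v=0}.
\end{equation}

\subsection{The local weights}

From now on we fix an admissible ideal $\dd$. We let $S$ be the union of $S_0$
with the set of primes dividing $\dd$, and we drop $\dd$ from the notation
$N_n$, $\cM_n$, and $s$.

\begin{defn}
A character $\chi_v\in A_v$ is \emph{free} if $v\in S_0$, or if
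$v(\dd)\geq3$, or if $v(\dd)=2$ and $\chi_v$ is unramified. If $\chi_v$ is
free, put
\[
  w_{3,v}(\chi_v)=3^{b_v},\qquad w_{4,v}(\chi_v)=3^{b_v}+\norm3 .
\]
Otherwise put $w_{3,v}(\chi_v)=w_{4,v}(\chi_v)=1$. For a global quadratic
character $\chi$, let $T_\chi\subseteq S$ be the set of places where it is
free, and put
\[
  z(\chi)=\sum_{v\in T_\chi}b_v,\qquad
  W_n(\chi)=\prod_{v\in S}w_{n,v}(\chi_v).
\]
\end{defn}

As $\omega$ is unramified outside $S_0$, we have $T_{\chi\omega}=T_\chi$.

\begin{lem}\label{lem:disc}
Suppose that $\chi$ is unramified outside $S$, that
$\xi\in H^1_{T_\chi}(\FF_3(\chi))$, and that $\eta\in H^1_{T_\chi}(V_\xi)$.
Then the corresponding cubic and quartic algebras have discriminants dividing
$\dd$.
\end{lem}

\begin{proof}
At primes of $S_0$ this is admissibility. At any other prime the ramification
is tame, and the exponent of the discriminant is $n$ minus the number of
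cycles of a generator of inertia. This is at most $3$. It is at most $2$ if
$\chi_v$ is unramified, since a $4$-cycle is odd. That settles $v\in T_\chi$.
If $v\notin T_\chi$, then $\xi$ and $\eta$ vanish on inertia, so the image of
inertia is trivial or generated by a transposition. The latter occurs only
when $\chi$ is ramified at $v$, and then $v(\dd)\geq1$.
\end{proof}

\begin{lem}\label{lem:mass}
For $v\in S$ we have $m_{n,v}(\dd)=2\avg(w_{n,v})/\norm{n!}$. Consequently
\[
  2\cM_n=\prod_{v\in S}2\avg(w_{n,v}).
\]
\end{lem}

\begin{proof}
By orbit-stabilizer, the mass of a collection of algebras is $1/n!$ times the
number of corresponding homomorphisms $\Gamma_v\to\cS_n$.

Let $v\in S_0$. The lifts of a homomorphism through a split extension with
abelian kernel $M$ of order $m$ correspond to $1$-cocycles. By
\eqref{eq:euler} there are $m\size{H^0(k_v,M')}/\norm m$ of them. Using
\eqref{eq:sizes} and \eqref{eq:fixed}, we get
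\[
  m_{3,v}=\frac12\sum_{\chi_v\in A_v}\frac{3^{b_v}}{\norm3},\qquad
  m_{4,v}=\frac12\sum_{\chi_v\in A_v}\frac{3^{b_v}}{\norm3}\cdot
  \frac1{\norm4}\Bigl(1+\frac{3^{a_v}\norm3}{3^{a_v+b_v}}\Bigr).
\]
Since $\size{A_v}=4/\norm2$, these are the claimed formulas.

Let $v\notin S_0$. Every permutation $\tau$ is conjugate to its power by the
order of the residue field. So if a generator of tame inertia is sent to
$\tau$, the possible images of Frobenius form a coset of the centralizer of
$\tau$. Each cycle type therefore has mass $1$. For $v(\dd)=0$, $1$, $2$, and
$\geq3$, we find $m_{3,v}(\dd)=1,2,3,3$ and $m_{4,v}(\dd)=1,2,4,5$. These
agree with $2\avg(w_{n,v})$, which is listed in the table in Section
\ref{sec:quadratic}. The last assertion follows from the product formula.
\end{proof}

Explicitly,
\begin{equation}\label{eq:explicit}
  m_{3,v}=\frac{2+\norm2}{\norm6},\qquad
  m_{4,v}=\frac{2+2\norm3+\norm2}{\norm{24}}.
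\end{equation}
For $\RR$, $\QQ_2$, and $\QQ_3$, these are $2/3$, $5$, $9$ and $5/12$, $36$,
$11$, respectively. Half their products are the constants $c_3$ and $c_4$.

\section{Positivity}\label{sec:positivity}

\subsection{A lower bound with exceptional elements removed}

\begin{lem}\label{lem:positivity}
Let $X$ be a finite abelian group, with homomorphisms $x\mapsto x_i$ to
finitely many finite abelian groups $G_i$. For each $i$, let
\[
  f_i=\sum_{B}c_{i,B}\One_B,\qquad c_{i,B}\geq0,
\]
where $B$ runs over the subgroups of $G_i$, and put
\[
  \delta(f_i)=\sum_Bc_{i,B}[G_i:B]^{-1/2}.
\]
Then for every subset $E\subseteq X$,
\[
  \sum_{x\in X\setminus E}\prod_if_i(x_i)
  \geq\size X\prod_i\avg f_i-\sqrt{\size E\,\size X}\,\prod_i\delta(f_i).
\]
\end{lem}

\begin{proof}
Expand the products. Since all coefficients are nonnegative, it is enough to
treat the case $f_i=\One_{B_i}$. Put $y=\size X/\prod_i[G_i:B_i]$. The kernel
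of $X\to\prod_iG_i/B_i$ has at least $y$ elements, so the left side is at
least
\[
  y-\min\{y,\size E\}\geq y-\sqrt{\size E\,y}. \qedhere
\]
\end{proof}

The number $\delta(f_i)$ depends on the chosen expansion of $f_i$, which we
will always specify.

\subsection{The sum over quadratic characters}\label{sec:quadratic}

By Lemma \ref{lem:GW}, the group of characters $\Gamma\to\{\pm1\}$ unramified
outside $S$ has order at least $2^{\size S}$. It contains $\omega$. Fix a
subgroup $X$ of order $2^{\size S}$ containing $\omega$, and put
\[
  X^*=X\setminus\{1,\omega\},\qquad Z_n=\sum_{\chi\in X^*}W_n(\chi).
\]
The reflection $\chi\mapsto\chi\omega$ permutes $X^*$.

\begin{prop}\label{prop:Z}
For $n\in\{3,4\}$, we have $Z_n\geq\bigl(1-O(0.96^s)\bigr)\cdot2\cM_n$.
\end{prop}

\begin{proof}
Put $f_v(\psi)=w_{n,v}(\psi\omega_v)$ for $\psi\in A_v$, so that
$Z_n=\sum_{\chi\in X^*}\prod_{v\in S}f_v(\chi_v)$. For $v\in S_0$, the
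function $f_v$ is a positive constant plus $2\cdot\One_{\{1\}}$. For
$v\notin S_0$, let $U_v$ be the subgroup of unramified characters. It has
index $2$ in $A_v$ and contains $\omega_v$. We obtain the following
expansions.
\[
\begin{array}{cc|c|c|c}
  n & v(\dd) & f_v & 2\avg f_v & \sqrt2\,\delta(f_v)\\ \hline
  3,4 & 1 & 1 & 2 & \sqrt2\vphantom{\Big|}\\
  3 & \geq2 & 1+2\cdot\One_{\{1\}} & 3 & 2\sqrt2\\
  4 & 2 & 1+\One_{U_v}+2\cdot\One_{\{1\}} & 4 & 1+2\sqrt2\\
  4 & \geq3 & 2+2\cdot\One_{\{1\}} & 5 & 3\sqrt2
\end{array}
\]
Apply Lemma \ref{lem:positivity} with $E=\{1,\omega\}$. By Lemma
\ref{lem:mass},
\[
  Z_n\geq2\cM_n-\sqrt2\prod_{v\in S}\sqrt2\,\delta(f_v).
\]
In each row of the table, the last entry is less than $0.96$ times the one
before it. The places of $S_0$ contribute a bounded factor.
\end{proof}

\section{Counting the fields}\label{sec:count}

In proving Theorem \ref{thm:main}, we may assume that $s$ is large in terms of
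$k$. The remaining cases become trivial when $C_k$ is increased.

\subsection{Cubic fields}

Let $\chi\in X^*$. Neither $\FF_3(\chi)$ nor its dual has nonzero global
invariants, so Lemma \ref{lem:GW} gives
\begin{equation}\label{eq:cubic_selmer}
  \size{H^1_{T_\chi}(\FF_3(\chi))}\geq3^{z(\chi)}=W_3(\chi).
\end{equation}
By Section \ref{sec:param} and Lemma \ref{lem:disc},
\begin{equation}\label{eq:N3}
  N_3\geq\frac12\sum_{\chi\in X^*}\bigl(W_3(\chi)-1\bigr)
  \geq\frac12\bigl(Z_3-2^{\size S}\bigr).
\end{equation}
Since $2^{\size S}\ll(2/3)^s\cM_3$ and $0.96<\theta$, Proposition \ref{prop:Z}
proves Theorem \ref{thm:main} for $n=3$.

\subsection{Quartic fields with a given discriminant character}

\begin{lem}\label{lem:fixed_chi}
For $\chi\in X^*$, the number of $\cS_4$-fields with discriminant character
$\chi$ and discriminant dividing $\dd$ is at least
\[
  \frac12\bigl(W_4(\chi)-R(\chi)-3^{z(\chi)}\bigr),\qquad\text{where }\;
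  R(\chi)=\prod_{v\in T_\chi}\bigl(3^{b_v/2}+3^{a_v/2}\norm3^{1/2}\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{eq:cubic_selmer}, we can choose a subgroup
$Y\subseteq H^1_{T_\chi}(\FF_3(\chi))$ of order $3^{z(\chi)}$. For nonzero
$\xi\in Y$, the self-dual module $V_\xi$ satisfies
\[
  \size{H^1_{T_\chi}(V_\xi)}\geq
  F(\xi):=\prod_{v\in T_\chi}\bigl(1+3^{a_v}\One_{\xi_v=0}\bigr),
\]
by Lemma \ref{lem:GW} and \eqref{eq:fixed}. By Section \ref{sec:param} and
Lemma \ref{lem:disc}, the number of fields in question is therefore at least
\[
  \frac12\sum_{\xi\in Y\setminus\{0\}}\bigl(F(\xi)-1\bigr).
\]
Apply Lemma \ref{lem:positivity} to $Y$, with $E=\{0\}$ and the groups
$H^1(k_v,\FF_3(\chi))$ for $v\in T_\chi$. By \eqref{eq:sizes}, its main term
and its error term are
\[
  \prod_{v\in T_\chi}3^{b_v}\Bigl(1+\frac{3^{a_v}\norm3}{3^{a_v+b_v}}\Bigr)
  =W_4(\chi)
\]
and
\[
  \prod_{v\in T_\chi}3^{b_v/2}
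  \Bigl(1+\frac{3^{a_v}\norm3^{1/2}}{3^{(a_v+b_v)/2}}\Bigr)=R(\chi).
\]
The terms $-1$ cost at most $\size Y=3^{z(\chi)}$.
\end{proof}

\subsection{Reflection}

The error $R(\chi)$ can be much larger than $W_4(\chi)$. This happens when
$\chi_v=1\neq\omega_v$ at most places of $S$. In that situation
$W_4(\chi\omega)$ is larger still, and the next lemma exploits this. Put
$\kappa=15/16$.

\begin{lem}\label{lem:reflection}
For $\chi\in X^*$,
\[
  R(\chi)^2\ll\kappa^{z(\chi)}W_4(\chi)W_4(\chi\omega)
  \qquad\text{and}\qquad
  3^{z(\chi)}\ll\kappa^{z(\chi)}W_4(\chi).
\]
\end{lem}

\begin{proof}
All the quantities are products over $T_\chi=T_{\chi\omega}$, and their
factors at $S_0$ are bounded above and below. Replacing $\chi$ by $\chi\omega$
interchanges $a_v$ and $b_v$. So it suffices to check, for $a,b\in\{0,1\}$,
that
\[
  \bigl(3^{b/2}+3^{a/2}\bigr)^2\leq\kappa^b(3^b+1)(3^a+1)
  \qquad\text{and}\qquad 3^b\leq\kappa^b(3^b+1).
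\]
For $(a,b)=(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, the first inequality reads
\[
  4\leq4,\qquad4+2\sqrt3\leq8,\qquad4+2\sqrt3\leq15/2,\qquad12\leq15.
\]
The second reads $1\leq2$ and $3\leq15/4$.
\end{proof}

\begin{lem}\label{lem:Zprime}
The sum $Z'=\sum_{\chi\in X^*}\kappa^{z(\chi)}W_4(\chi)$ is
$O(\kappa^{s/4}Z_4)$.
\end{lem}

\begin{proof}
The characters with $z(\chi)\geq s/4$ contribute at most $\kappa^{s/4}Z_4$.
Each of the others has
\[
  W_4(\chi)\ll2^{\size{T_\chi}+z(\chi)}\leq2^{\size{T_\chi}+s/4}.
\]
Let $s_1$, $s_2$, $s_3$ be the numbers of primes $v\notin S_0$ with
$v(\dd)=1$, $v(\dd)=2$, and $v(\dd)\geq3$, respectively. Then $s=s_2+s_3$ and
$\cM_4\asymp2^{s_1}4^{s_2}5^{s_3}$.

Two quadratic characters ramified at the same primes outside $S_0$ differ by a
character unramified outside $S_0$, and there are $O(1)$ of those. Summing
over the possible sets of ramified primes therefore gives
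\[
  \sum_{\chi\in X}2^{\size{T_\chi}}\ll2^{s_1}3^{s_2}4^{s_3}\ll(4/5)^s\cM_4 .
\]
Finally, $2^{1/4}\cdot\frac45<\kappa^{1/4}$, and $\cM_4\ll Z_4$ by Proposition
\ref{prop:Z} because $s$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=4$]
Reflection permutes $X^*$, so $\sum_{\chi\in X^*}W_4(\chi\omega)=Z_4$. By Lemma
\ref{lem:reflection}, the Cauchy--Schwarz inequality, and Lemma
\ref{lem:Zprime},
\[
  \sum_{\chi\in X^*}\bigl(R(\chi)+3^{z(\chi)}\bigr)
  \ll\sqrt{Z'Z_4}+Z'\ll\kappa^{s/8}Z_4=\theta^sZ_4 .
\]
Summing Lemma \ref{lem:fixed_chi} over $X^*$, we obtain
\begin{equation}\label{eq:N4}
  N_4\geq\frac12\bigl(1-O(\theta^s)\bigr)Z_4 .
\end{equation}
Proposition \ref{prop:Z} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Let $\dd$ be the eleventh power of the product of the $r$ primes. Then
$s(\dd)=r-2$, and \eqref{eq:explicit} gives $\cM_3=15\cdot3^{r-2}$ and
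$\cM_4=\frac{165}2\cdot5^{r-2}$. Thus (a) and (b) are cases of Theorem
\ref{thm:main}. The integers $m$ composed of the given primes yield
$(3^r-1)/2$ pure fields $\QQ(\sqrt[3]m)$, none ramified at any other finite
prime. Adding these to (a) gives (c).
\end{proof}

\section{Sharpness and the side results}\label{sec:further}

In this section $k=\QQ$.

\subsection{Sharpness}

We use the density theorems of Davenport--Heilbronn and Bhargava with local
conditions (\cite{DH,B4}; see \cite{BSieve} for this formulation). Let
$n\in\{3,4\}$. For each place $v$, let $\Sigma_v$ be a set of \'etale
$\QQ_v$-algebras of degree $n$, consisting of all of them for almost all $v$.
Then the number of $\cS_n$-fields with $\size{\disc K}\leq x$ and completions
in the $\Sigma_v$, divided by $x$, tends to
\begin{equation}\label{eq:density}
  \frac12\sum_{K_\infty\in\Sigma_\infty}\frac1{\size{\Aut K_\infty}}
  \cdot\prod_p\Biggl(\Bigl(1-\frac1p\Bigr)
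  \sum_{K_p\in\Sigma_p}\frac{p^{-v_p(\disc K_p)}}{\size{\Aut K_p}}\Biggr).
\end{equation}
By partial summation, \eqref{eq:density} is also the limit of
$(\sigma-1)\sum_K\size{\disc K}^{-\sigma}$ as $\sigma\to1^+$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $Q(a)=N_n(aB)/\cM_n(aB)$, and note that $\cM_n(aB)=2^{\nu(a)}\cM_n(B)$.
Let $\mathcal K$ be the set of impure $\cS_n$-fields whose discriminant
divides $aB$ for some squarefree $a$ coprime to $B$. For $K\in\mathcal K$, let
$d_K$ be the least such $a$. Interchanging the sums over $a$ and $K$, and
cancelling the factor $\prod_{p\nmid B}(1+p^{-\sigma})$, we find that the
expectation of $Q$ under $\mathbb P_\sigma$ is
\begin{equation}\label{eq:expectation}
  \mathbb E_\sigma Q=
  \frac{\sum_{K\in\mathcal K}\prod_{p\mid d_K}(p^\sigma+1)^{-1}}
  {\cM_n(B)\prod_{p\nmid B}\bigl(1+(p^\sigma+1)^{-1}\bigr)}.
\end{equation}
The denominator, multiplied by $\sigma-1$, tends to
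\[
  \Lambda=\cM_n(B)\prod_{p\mid B}\Bigl(1-\frac1p\Bigr)
  \prod_{p\nmid B}\Bigl(1-\frac1p\Bigr)\Bigl(1+\frac1{p+1}\Bigr).
\]

To bound the numerator, fix $y>B$. Drop the condition of impurity and all
conditions at the primes $p>y$, and replace the weight at each $p>y$ by
$p^{-\sigma v_p(\disc K)}$. This only increases the sum. Divide the fields
according to their completions at $\infty$ and at the primes $p\leq y$, and
apply \eqref{eq:density} to each of the finitely many classes. The enlarged
sum, multiplied by $\sigma-1$, tends to
\[
  \Lambda\prod_{p>y}\frac{P_n(1/p)}{1+1/(p+1)}=\Lambda\bigl(1+O(1/y)\bigr).
\]
Letting $y\to\infty$ shows that
$\limsup_{\sigma\to1^+}\mathbb E_\sigma Q\leq1$.

We may assume that $C_\QQ\theta^{s/2}<1$. By Theorem \ref{thm:main}, the
function $Q-1+C_\QQ\theta^s$ is nonnegative. It exceeds $\theta^{s/2}$
wherever $\size{Q-1}>\theta^{s/2}$, and its expectation has upper limit at
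most $C_\QQ\theta^s$. Markov's inequality gives the result.
\end{proof}

\subsection{The side results}

\begin{proof}[Proof of Corollary \ref{cor:weighted}]
Choose independent random variables $e_p\in\{0,1,2,3\}$, for $p\in T$, with
$\mathbb P(e_p\geq j)=t_p^j$ for $0\leq j\leq3$. Put
$\dd=2^{11}3^5\prod_pp^{e_p}$. The left side of the corollary is the
expectation of $N_n(\dd)$.

The factor $m_{n,p}(\dd)$ has expectation $P_n(t_p)\leq5$, and it is at least
$3$ on the event $e_p\geq2$, which has probability $t_p^2$. Hence
$\mathbb E\,\cM_n(\dd)=c_n\prod_pP_n(t_p)$ and
\[
  \mathbb E\bigl(\theta^{s(\dd)}\cM_n(\dd)\bigr)
  \leq c_n\prod_{p\in T}P_n(t_p)\Bigl(1-\frac35(1-\theta)t_p^2\Bigr).
\]
Now take expectations in Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:excess}]
By Dirichlet's theorem and quadratic reciprocity, there are primes
$p_1,\dots,p_j\equiv1\pmod4$, with $j=r-2$, each a square modulo all the
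others. Take $\dd=(6p_1\cdots p_j)^{11}$. Over $\QQ$, the group $X$ consists
of all quadratic characters unramified outside $S$.

For a divisor $d>1$ of $p_1\cdots p_j$, the character $\chi$ of
$\QQ(\sqrt{-3d})$ lies in $X^*$ and agrees with $\omega$ at each
$p_i\nmid d$. So $W_3(\chi)\geq3^{j-\nu(d)}$ and
$W_4(\chi)\geq2^{\nu(d)}4^{j-\nu(d)}$. Summing over $d$ gives
$Z_3\geq4^j-3^j$ and $Z_4\geq6^j-4^j$. The proposition follows from
\eqref{eq:N3} and \eqref{eq:N4}.
\end{proof}

\end{document}
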